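\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak g}
\newcommand{\sltwo}{\mathfrak{sl}_2(F)}

\begin{document}

\title[The Levi theorem and cosemisimplicity]{The Levi theorem for $H$-(co)module Lie algebras and cosemisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra over a field of characteristic $0$. We show that every finite dimensional $H$-comodule Lie algebra $L$ has an $H$-coinvariant Levi decomposition $L=B\oplus R$ if and only if $H$ is cosemisimple. Neither an $\ad$-invariant integral nor the coinvariance of the solvable radical $R$ is assumed. For an arbitrary $H$, such a decomposition exists as soon as the comodule $L\otimes L$ is completely reducible, and it is unique up to a colinear inner automorphism. The proofs rest on a structure theorem valid for all $H$: over an algebraically closed field, every finite dimensional $H$-simple Lie algebra is a current algebra $\g\otimes A$, where $\g$ is simple and $A$ is a commutative coideal subalgebra of $H$. Over such a field we also characterize the Hopf algebras for which the solvable and the nilpotent radicals are always coinvariant.
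\end{abstract}

\maketitle

When a Lie algebra $L$ has symmetries, one would like its Levi decomposition $L=B\oplus R$ to respect them. In 1956 G.\,D.~Mostow~\cite{Mostow} showed that this can be achieved for a completely reducible group of automorphisms, and in 1957 E.\,J.~Taft~\cite{Taft} treated finite groups by averaging. An early Hopf algebraic approach is due to H.\,P.~Allen~\cite{Allen}. In 1999 D.~\c Stefan and F.~Van Oystaeyen~\cite{SVO} obtained a Wedderburn~--- Mal'cev theorem for associative $H$-comodule algebras. Gradings of Lie algebras by finite groups were handled by D.~Pagon, D.~Repov\v s, and M.\,V.~Zaicev~\cite{PRZ}.

In 2012 A.\,S.~Gordienko~\cite[Theorem~2]{Gor13} proved that a finite dimensional $H$-comodule Lie algebra over a field of characteristic $0$ has an $H$-coinvariant Levi decomposition under three hypotheses:
\begin{itemize}
\item $H$ is cosemisimple, i.e.\ has an integral $t\in H^*$ with $t(1)=1$;
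\item $t$ is $\ad$-invariant;
\item the solvable radical $R$ is an $H$-subcomodule.
\end{itemize}
The $\ad$-invariance is still required in his later account~\cite[Theorem~4.25]{Gor21}. It fails already for the quantum group $SL_q(2)$ (Example~\ref{ExSLq}). The third hypothesis is known to be automatic when the antipode satisfies $S^2=\id_H$; this is Gordienko's Lie version~\cite{Gor16} of a theorem of V.~Linchenko~\cite{Linchenko}. In 2026 A.~Chirvasitu~\cite{Chirvasitu} replaced $S^2=\id_H$ with the condition that the coaction preserves the trace on the endomorphisms of every quotient comodule of $L$. Comodules over a cosemisimple Hopf algebra need not have this property.

Here we remove the second and the third hypotheses and show that the first one is necessary: \emph{the $H$-coinvariant Levi theorem holds for all finite dimensional $H$-comodule Lie algebras if and only if $H$ is cosemisimple} (Theorem~\ref{ThMain}). The existence part follows from a result about an arbitrary Hopf algebra: it is enough that the single comodule $L\otimes L$ be completely reducible (Theorem~\ref{ThTensorSquare}). Complete reducibility of $L$ itself, which suffices for groups, is not enough (Example~\ref{ExIrreducible}). The conjugacy theorem holds for every $H$ (Theorem~\ref{ThMalcev}). The versions for $H$-module Lie algebras are given in Section~\ref{SecModule}.

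The main difficulty is the stability of the radical, since the Killing form is not known in advance to be colinear. In Section~\ref{SecSimple} we show that the Lie identities force sufficiently many matrix coefficients of the coaction to commute. It follows that, for any $H$, an $H$-simple Lie algebra over an algebraically closed field is a current algebra over a commutative coideal subalgebra of $H$ (Theorem~\ref{ThSimple}). For actions of Taft algebras this can be read off from Gordienko's classification~\cite{Gor19}. In Section~\ref{SecRadicals} we deduce that the radicals of all $H$-comodule Lie algebras are coinvariant precisely when all finite dimensional commutative right coideal subalgebras of $H$ are semisimple. This covers cosemisimple Hopf algebras, Hopf algebras without nilpotent elements, and the known case $S^2=\id_H$.

Finally, in Section~\ref{SecWeyl} we extend to all cosemisimple Hopf algebras the analog of the Weyl theorem and the decomposition of the solvable radical obtained in~\cite{Gor13}.

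\section{Introduction}

Throughout, $F$ is a field of characteristic $0$ and $H$ is a Hopf algebra over $F$ with antipode $S$, which is not assumed to be bijective. For a finite dimensional Lie algebra $L$ we write $R$ for its solvable radical and $N$ for its nilpotent radical, i.e.\ the largest nilpotent ideal. A \textit{Levi subalgebra} is a subalgebra $B$ with $L=B\oplus R$. The classical facts on Lie algebras that we use can be found in~\cite{Bourbaki, Jacobson}, and those on Hopf algebras in~\cite{DNR, Montgomery}.

\subsection{$H$-comodules and $H$-comodule Lie algebras}

Comodules are right comodules, with coaction $\rho(v)=v_{(0)}\otimes v_{(1)}$. A subspace is \textit{$H$-coinvariant} if it is a subcomodule. An element $v$ is \textit{coinvariant} if $\rho(v)=v\otimes 1$. The coaction on $V\otimes W$ is $v\otimes w\mapsto v_{(0)}\otimes w_{(0)}\otimes v_{(1)}w_{(1)}$, and $F$ carries the trivial coaction. The flip $V\otimes W\to W\otimes V$ is in general not colinear, so the order of the arguments of a multilinear map matters.

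A Lie algebra $L$ with a coaction is an \textit{$H$-comodule Lie algebra} if the bracket $L\otimes L\to L$ is colinear. It is \textit{$H$-simple} if $[L,L]\ne0$ and $0$, $L$ are its only $H$-coinvariant ideals.

If $V$ has a finite basis $(e_j)$, we write $\rho(e_j)=\sum_i e_i\otimes u_{ij}$. The matrix $u=(u_{ij})$ is invertible, with inverse $(Su_{ij})$. For finite dimensional $V$ and $W$, the space $\Hom_F(V,W)$ is a comodule, where
\begin{equation}\label{EqHom}
\psi_{(0)}(v)\otimes\psi_{(1)}=\psi(v_{(0)})_{(0)}\otimes\psi(v_{(0)})_{(1)}S(v_{(1)}).
\end{equation}
Its coinvariant elements are the colinear maps. On $\End_F(V)$ this coaction is $\psi\mapsto u(\psi\otimes1)u^{-1}$, so $\End_F(V)$ is a comodule algebra. The map $\ad\colon L\to\End_F(L)$ is colinear.

Extension of scalars to the algebraic closure commutes with taking $R$, $N$, and the Killing form. It preserves complete reducibility of comodules, because $F$ has characteristic $0$. Coinvariance of a subspace and colinearity of a map may be checked after this extension.

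For a vector space $X$ we equip $X\otimes H$ with the coaction $\id\otimes\Delta$. Given a linear map $p\colon V\to X$ from a comodule $V$, put
$$\widehat p\colon V\to X\otimes H,\qquad \widehat p(v)=p(v_{(0)})\otimes v_{(1)}.$$
For associative algebras this construction was exploited in~\cite{Skryabin, EW}.

\begin{lemma}\label{LemBasic}
Let $U$, $V$, $W$ be $H$-comodules.
\begin{enumerate}
\item The map $\widehat p$ is colinear, and $\ker\widehat p$ is the largest subcomodule of $\ker p$. If $p$ is onto, then $\widehat p(V)$ generates $X\otimes H$ as a right $H$-module.
\item If $\beta\colon V\otimes W\to U$ is colinear, then $\{v\in V\mid\beta(v,W)=0\}$ is a subcomodule.
\item Let $\dim V<\infty$ and let $\beta\colon V\otimes V\to F$ be a colinear nondegenerate symmetric form with dual bases $(e_i)$, $(e^i)$. Then $\sum_i e_i\otimes e^i$ is coinvariant.
\end{enumerate}
\end{lemma}
\begin{proof}
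Part (1) follows from coassociativity and the equalities $(\id\otimes\varepsilon)\widehat p=p$ and $p(v)\otimes 1=\widehat p(v_{(0)})S(v_{(1)})$. Part (2) follows from
$$\beta(v_{(0)},w)\otimes v_{(1)}=\beta(v,w_{(0)})_{(0)}\otimes\beta(v,w_{(0)})_{(1)}S(w_{(1)}).$$
In (3), let $G$ be the Gram matrix of $(e_i)$. Colinearity of $\beta$ means $u^TGu=G$. Hence $G^{-1}u^T=u^{-1}G^{-1}$ and $uG^{-1}u^T=G^{-1}$, which is the assertion.
\end{proof}

\subsection{Cosemisimple Hopf algebras}

A Hopf algebra is \textit{cosemisimple} if all its comodules, or equivalently all its finite dimensional comodules, are completely reducible. Then $S$ is bijective and there is a unique integral $t\in H^*$ with $t(1)=1$. This integral is \textit{$\ad$-invariant} if $t(h_{(1)}kS(h_{(2)}))=\varepsilon(h)t(k)$ for all $h,k\in H$.

\begin{example}\label{ExSLq}
Let $q\in\mathbb C^\times$ be not a root of unity. Then $\mathcal O(SL_q(2))$ is cosemisimple, but its integral is not $\ad$-invariant.
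\end{example}
\begin{proof}
An $\ad$-invariant $t$ satisfies $t(hk)=t\bigl(h_{(1)}kS^2(h_{(3)})S(h_{(2)})\bigr)=t(kS^2(h))$. By~\cite[Chapter~4]{KS}, the algebra is cosemisimple, and its standard generators satisfy $S^2(a)=a$, $ad-da=(q-q^{-1})bc$, and $t(bc)\ne0$. Thus $t(ad)\ne t(dS^2(a))$.
\end{proof}

\subsection{Commutative coideal subalgebras}

A \textit{right coideal subalgebra} is a unital subalgebra $A\subseteq H$ with $\Delta(A)\subseteq A\otimes H$. If $\dim A<\infty$, let $\tr_A(a)$ be the trace of the multiplication by $a$ on $A$. Case (b) below is the trace argument of~\cite{Linchenko, Gor16}; for finite dimensional $H$ compare also~\cite[Section~5]{Skryabin}.

\begin{lemma}\label{LemCoideal}
Let $F$ be algebraically closed and let $A$ be a finite dimensional commutative right coideal subalgebra of $H$. Then the only $H$-coinvariant ideals of $A$ are $0$ and $A$. Moreover, $A$ is semisimple and $\tr_A\colon A\to F$ is colinear in each of the following cases:
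\begin{enumerate}
\item[(a)] $A$ is a completely reducible comodule;
\item[(b)] $S^2=\id_H$;
\item[(c)] $H$ has no nonzero nilpotent elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J\ne0$ be a coinvariant ideal. Since $a=\varepsilon(a_{(1)})a_{(2)}$, there is $a\in J$ with $\varepsilon(a)=1$, and then $1=a_{(1)}S(a_{(2)})\in JH$. Thus $J$ has zero annihilator in $A$. A proper ideal of a finite dimensional commutative algebra has nonzero annihilator, so $J=A$.

In cases (a) and (b) there is a colinear map $\varphi\colon A\to F$ with $\varphi(1)=1$. In case (a) this is clear. In case (b) we have $\sum_i u_{ij}S(u_{ki})=\delta_{jk}$, so the trace on $\End_F(A)$ is colinear. The regular representation $A\to\End_F(A)$ is colinear too, and we take $\varphi=\tr_A/\dim A$.

By Lemma~\ref{LemBasic}(2), the kernel of the symmetric form $\varphi(ab)$ is a proper coinvariant ideal, hence zero. Let $(a_i)$, $(a^i)$ be dual bases and $c=\sum_i a_ia^i$. By Lemma~\ref{LemBasic}(3), $\Delta(c)=c\otimes1$, so $c$ is a scalar. Therefore
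$$\tr_A(a)=\sum_i\varphi(aa_ia^i)=c\,\varphi(a)\quad\text{for all }a\in A.$$
Taking $a=1$ gives $c=\dim A\ne0$. So $\tr_A$ is colinear and the form $\tr_A(ab)$ is nondegenerate, which implies that $A$ is semisimple.

In case (c), $A$ is reduced and has a basis $(e_j)$ of orthogonal idempotents. Each row of the corresponding matrix $u$ consists of orthogonal idempotents with sum $1$. Idempotents of a ring without nilpotent elements are central, so the $u_{ij}$ generate a central subalgebra isomorphic to some $F^m$. For every primitive idempotent $e$ of this subalgebra, $eu$ is an invertible matrix over $eH$ with a single nonzero entry $e$ in each row. Hence it has a single such entry in each column. Thus $\sum_i u_{ij}=1$ for all $j$, i.e.\ $\tr_A$ is colinear.
\end{proof}

\section{$H$-simple Lie algebras}\label{SecSimple}

In this section $F$ is algebraically closed and $H$ is arbitrary. We start with a relation that holds in every comodule Lie algebra.

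\begin{lemma}\label{LemCubic}
If $L$ is an $H$-comodule Lie algebra, then
$$(\ad x_{(0)})(\ad y_{(0)})\otimes(x_{(1)}y_{(1)}-y_{(1)}x_{(1)})=0\quad\text{for all }x,y\in L.$$
\end{lemma}
\begin{proof}
Anticommutativity gives $\rho([x,y])=[x_{(0)},y_{(0)}]\otimes y_{(1)}x_{(1)}$. Applying $\rho$ to $[x,[y,z]]=[[x,y],z]+[y,[x,z]]$, we get
\begin{multline*}
[x_{(0)},[y_{(0)},z_{(0)}]]\otimes x_{(1)}y_{(1)}z_{(1)}\\
=\bigl([[x_{(0)},y_{(0)}],z_{(0)}]+[y_{(0)},[x_{(0)},z_{(0)}]]\bigr)\otimes y_{(1)}x_{(1)}z_{(1)}\\
=[x_{(0)},[y_{(0)},z_{(0)}]]\otimes y_{(1)}x_{(1)}z_{(1)}.
\end{multline*}
It remains to cancel $z_{(1)}$, using $z_{(0)}\otimes z_{(1)}S(z_{(2)})=z\otimes1$.
\end{proof}

The next two lemmas do not involve $H$. The first is a computation of Casimir eigenvalues of the kind made by B.~Kostant~\cite{Kostant}.

\begin{lemma}\label{LemKernel}
Let $\g$ be a finite dimensional simple Lie algebra and define $P\colon\g\otimes\g\to\End_F(\g)$ by $P(a\otimes b)=(\ad a)(\ad b)$. Then $\ker P$ consists of skew-symmetric tensors. If $\g\cong\sltwo$, then $\ker P=0$.
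\end{lemma}
\begin{proof}
Let $\kappa$ be the Killing form, let $(e_i)$, $(e^i)$ be dual bases, and put $\Omega=\sum_i\ad e_i\otimes\ad e^i$. By the invariance of $\kappa$,
$$\kappa(P(\xi)v,w)=-(\kappa\otimes\kappa)(\Omega\xi,\,w\otimes v)\quad\text{for }\xi\in\g\otimes\g,\ v,w\in\g.$$
Hence $\ker P=\ker\Omega$.

Let $\theta$ be the highest root, let $\varrho$ be half the sum of the positive roots, and put $c(\lambda)=(\lambda,\lambda+2\varrho)$. An irreducible submodule of $\g\otimes\g$ has highest weight $\theta+\alpha$, where $\alpha$ is a root or $0$. On it $2\Omega$ acts by the scalar
$$s=c(\theta+\alpha)-2c(\theta)=2(\theta,\alpha)+(\alpha,\alpha)-(\theta,\theta)-2(\theta-\alpha,\varrho).$$
If $\alpha=\theta$, then $s>0$. If $(\theta,\alpha)\leqslant0$, then $s<0$, because $(\alpha,\alpha)\leqslant(\theta,\theta)$. For $\sltwo$ there are no other cases.

In the remaining case $2(\theta,\alpha)=(\theta,\theta)$, since $\theta$ is long. Then $\gamma=\theta-\alpha$ is a positive root of the same length as $\alpha$, and $s=(\gamma,\gamma)-2(\gamma,\varrho)$. This vanishes only if $\gamma$ is simple. For a simple $\gamma$, the symmetric tensors of weight $2\theta-\gamma$ are the multiples of $e_\theta\otimes e_\alpha+e_\alpha\otimes e_\theta$, where $e_\theta$, $e_\alpha$ are root vectors. This tensor is not a highest weight vector, because $e_\gamma$ maps it to a nonzero multiple of $e_\theta\otimes e_\theta$. So $\Omega$ is injective on symmetric tensors. As $\Omega$ commutes with the flip, the lemma follows.
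\end{proof}

A \textit{commutative $2$-cocycle} on a Lie algebra $L$ is a symmetric bilinear form $\varphi$ such that $\varphi([x,y],z)+\varphi([y,z],x)+\varphi([z,x],y)=0$. The following fact is due to A.~Dzhumadil'daev and P.~Zusmanovich.

\begin{lemma}[\cite{DZ}]\label{LemDZ}
Let $L=[L,L]$ be a finite dimensional Lie algebra having no quotient isomorphic to $\sltwo$. Then every commutative $2$-cocycle on $L$ is zero.
\end{lemma}
\begin{proof}
By~\cite[Lemma~2.1]{DZ}, a Lie algebra with a nonzero commutative $2$-cocycle has a nonzero quotient satisfying the standard identity of degree $5$. In our case this quotient is perfect, so it has a simple quotient satisfying the same identity. By~\cite[Theorem~2.3 and Corollary~2.5]{DZ}, the only such finite dimensional simple Lie algebra over $F$ is $\sltwo$.
\end{proof}

The key step is the next lemma.

\begin{lemma}\label{LemCommute}
Let $L=[L,L]$ be a finite dimensional $H$-comodule Lie algebra and let $p\colon L\to\g$ be a homomorphism of Lie algebras onto a simple Lie algebra. Suppose that either $\g\cong\sltwo$ or $L$ has no quotient isomorphic to $\sltwo$. Then the elements $\lambda(p(x_{(0)}))x_{(1)}\in H$, where $x\in L$ and $\lambda\in\g^*$, commute with each other.
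\end{lemma}
\begin{proof}
We have to show that
$$\delta(x,y):=p(x_{(0)})\otimes p(y_{(0)})\otimes(x_{(1)}y_{(1)}-y_{(1)}x_{(1)})\in\g\otimes\g\otimes H$$
is zero. Since $p$ is onto, Lemma~\ref{LemCubic} gives $\delta(x,y)\in\ker P\otimes H$. By Lemma~\ref{LemKernel}, this settles the case $\g\cong\sltwo$, and in general the flip of $\g\otimes\g$ sends $\delta(x,y)$ to $-\delta(x,y)$. By the definition of $\delta$, the flip also sends $\delta(x,y)$ to $-\delta(y,x)$. Hence $\delta(x,y)=\delta(y,x)$.

In the associative algebra $\End_F(\g)\otimes\End_F(\g)\otimes H$ consider the elements
$$\phi(x)=\ad p(x_{(0)})\otimes\id\otimes x_{(1)},\qquad \psi(x)=\id\otimes\ad p(x_{(0)})\otimes x_{(1)}.$$
Lemma~\ref{LemCubic} shows that $[\phi(x),\phi(y)]=\phi([x,y])$. Identifying $\g$ with $\ad\g$, we have $[\phi(x),\psi(y)]=\delta(x,y)$. The Jacobi identity now yields
$$\delta([x,y],z)=[\phi(x),\delta(y,z)]-[\phi(y),\delta(x,z)].$$
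Sum this over the cyclic permutations of $x,y,z$. Since $\delta$ is symmetric, the right-hand sides cancel. Thus the composition of $\delta$ with any linear function is a commutative $2$-cocycle, and $\delta=0$ by Lemma~\ref{LemDZ}.
\end{proof}

Taking $p=\id$, we obtain

\begin{corollary}
The matrix coefficients of any coaction of a Hopf algebra on a finite dimensional simple Lie algebra over $F$ commute.
\end{corollary}

\begin{theorem}\label{ThSimple}
Let $H$ be a Hopf algebra over an algebraically closed field $F$ of characteristic $0$ and let $L$ be a finite dimensional $H$-simple $H$-comodule Lie algebra. Then there are a simple Lie algebra $\g$ with Killing form $\kappa$, a finite dimensional commutative right coideal subalgebra $A\subseteq H$, and an isomorphism of Lie algebras $L\cong\g\otimes A$ under which the multiplication $L\otimes A\to L$ and the map
$$\beta\colon L\otimes L\to A,\qquad \beta(x\otimes a,\,y\otimes b)=\kappa(x,y)ab,$$
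are colinear.
\end{theorem}
\begin{proof}
The ideal $[L,L]$ is coinvariant, so $L=[L,L]$. Choose a homomorphism $p$ of $L$ onto a simple Lie algebra $\g$, taking $\g=\sltwo$ if this is possible. Put $d=\dim\g$. By Lemma~\ref{LemCommute}, $\widehat p(L)\subseteq\g\otimes K$ for a finitely generated commutative unital subalgebra $K\subseteq H$. The map $\widehat p\colon L\to\g\otimes K$ is a homomorphism of Lie algebras. Its kernel is a proper coinvariant ideal, hence zero. We identify $L$ with $\widehat p(L)$.

If $f\colon\g^{\otimes n}\to X$ is a linear map, then its $K$-multilinear extension restricts to a colinear map $L^{\otimes n}\to X\otimes H$. Indeed, this restriction is $\widehat{f\circ p^{\otimes n}}$. In particular, every multilinear Lie polynomial defines a colinear map $L^{\otimes n}\to L$, and the $K$-bilinear extension $\beta$ of $\kappa$ defines a colinear map $L\otimes L\to H$. Note that $\beta(x,y)$ is the trace of $(\ad x)(\ad y)$ on the free $K$-module $\g\otimes K$.

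We first prove that $\beta(L,L)L\subseteq L$, by the method of Yu.\,P.~Razmyslov~\cite{Razmyslov}. Since $\g$ has zero center, there are $\lambda_j\in\g^*$ and $v_j\in\g$ such that the functions $x\mapsto\lambda_j([x,v_j])$, $1\leqslant j\leqslant d$, form a basis of $\g^*$. Define $Y_j\in\End_F(\g)$ by $Y_j(w)=\lambda_{j+1}(w)v_j$ for $j<d$. If $x_1,\ldots,x_d$ is a basis of $\g$, then $\lambda_1$ takes the value $\det\bigl(\lambda_j([x_i,v_j])\bigr)\ne0$ on
$$\sum_{\sigma\in S_d}(\sign\sigma)\,(\ad x_{\sigma(1)})Y_1(\ad x_{\sigma(2)})Y_2\cdots Y_{d-1}(\ad x_{\sigma(d)})v_d.$$
By Burnside's theorem, each $Y_j$ is a linear combination of products of operators from $\ad\g$. Hence there is a multilinear Lie polynomial $f(x_1,\ldots,x_d;y_1,\ldots,y_m)$ that is alternating in the $x_i$ and is not an identity of $\g$. The span of the values of $f$ on $L$ is an ideal, it is coinvariant, and its image under $p$ is nonzero. So it equals $L$. For every $K$-linear operator $T$ on $\g\otimes K$ we have
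$$\sum_{i=1}^d f(x_1,\ldots,Tx_i,\ldots,x_d;y_1,\ldots,y_m)=(\tr T)\,f(x_1,\ldots,x_d;y_1,\ldots,y_m).$$
Taking $T=(\ad x)(\ad y)$ with $x,y\in L$, we get $\beta(L,L)L\subseteq L$.

Let $A\subseteq K$ be the unital subalgebra generated by $\beta(L,L)$. It is a right coideal subalgebra and $L$ is an $A$-module. The multiplication $L\otimes A\to L$ is colinear because $\Delta$ is multiplicative. By Lemma~\ref{LemBasic}(1), $L$ generates the right $H$-module $\g\otimes H$. Hence $A$ acts on $L$ faithfully and $\dim A<\infty$.

The Gram determinants $\det\bigl(\beta(x_i,y_j)\bigr)_{i,j=1}^d$, where $x_i,y_j\in L$, span a subcomodule of $A$. It is nonzero, as we see by applying $\varepsilon$. By Lemma~\ref{LemCoideal}, these determinants generate the unit ideal of $A$.

Let $e$ be a primitive idempotent of $A$ and let $\mathfrak m$ be the maximal ideal of the local algebra $eA$. We can choose $x_i,y_j\in eL$ whose Gram determinant is invertible in $eA$. Then $x_1,\ldots,x_d$ is a basis of the $eK$-module $\g\otimes eK$. The coordinates of any $z\in eL$ in this basis are found from the elements $\beta(z,y_j)$ by inverting the Gram matrix, so they lie in $eA$. Thus $eL$ is a free $eA$-module of rank $d$, we have $eL\otimes_{eA}eK\cong\g\otimes eK$, and $\beta$ is the Killing form of $eL$ over $eA$.

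Consequently $eL/\mathfrak mL$ has a nondegenerate Killing form, and the nilpotent ideal $\mathfrak mL$ is the radical of $eL$. Let $\g_e$ be a Levi subalgebra of $eL$. By Nakayama's lemma and a dimension count, $\g_e\otimes eA\to eL$ is an isomorphism. Hence $\g_e\otimes eK\cong\g\otimes eK$, and reduction modulo a maximal ideal of $eK$ gives $\g_e\cong\g$. Summing over $e$, we obtain an $A$-linear isomorphism $L\cong\g\otimes A$. Under it $\beta$, being the Killing form over $A$, takes the required form.
\end{proof}

For a finite dimensional $H$-comodule Lie algebra $L$, let $R_H$ be the largest subcomodule contained in $R$. It is an ideal, since $[L,R_H]$ is a subcomodule contained in $R$. The following result extends~\cite[Theorem~7]{Gor13}, where $R=0$.

\begin{theorem}\label{ThSemisimple}
Let $L$ be a finite dimensional $H$-comodule Lie algebra over an algebraically closed field of characteristic $0$. Then $L/R_H$ is a direct sum of $H$-coinvariant ideals that are $H$-simple Lie algebras.
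\end{theorem}
\begin{proof}
We may assume that $R_H=0$ and $L\ne0$. Let $I$ be a minimal nonzero coinvariant ideal of $L$. The radical of $I$ is $I\cap R$, so a nonzero coinvariant ideal $J$ of $I$ is not solvable. The last term $J'$ of the derived series of $J$ is therefore a nonzero perfect coinvariant ideal of $I$. Since
$$[L,J']=[L,[J',J']]\subseteq[[L,J'],J']\subseteq[I,J']\subseteq J',$$
we get $J'=I$. Thus $I$ is $H$-simple. Write $I=\g\otimes A$ as in Theorem~\ref{ThSimple}.

Consider the colinear map
$$L\otimes I\otimes A\to I,\qquad x\otimes v\otimes a\mapsto[x,va]-[x,v]a.$$
On the semisimple algebra $I/(I\cap R)=\g\otimes A/J(A)$, where $J(A)$ is the Jacobson radical, $\ad x$ induces an inner derivation, which is $A$-linear. So the image of our map is a subcomodule of $R$, hence zero. This means that $\ad x$ is $A$-linear on $I$. By the first Whitehead lemma, $\ad x$ agrees on $\g\otimes1$, and therefore on $I$, with $\ad z$ for some $z\in I$.

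As $I$ has zero center, $L=I\oplus Z$, where $Z$ is the centralizer of $I$. By Lemma~\ref{LemBasic}(2), $Z$ is a coinvariant ideal, and we finish by induction on $\dim L$.
\end{proof}

\section{Stability of the radicals}\label{SecRadicals}

\begin{theorem}\label{ThRadicals}
For a Hopf algebra $H$ over an algebraically closed field of characteristic $0$, the following conditions are equivalent:
\begin{enumerate}
\item the solvable radical of every finite dimensional $H$-comodule Lie algebra is $H$-coinvariant;
\item the nilpotent radical of every finite dimensional $H$-comodule Lie algebra is $H$-coinvariant;
\item every finite dimensional commutative right coideal subalgebra of $H$ is semisimple.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose (3) fails for $A$. Then $\sltwo\otimes A$, with the coaction $\id\otimes\Delta$, has $R=N=\sltwo\otimes J(A)$. By Lemma~\ref{LemCoideal}, this is not a subcomodule. So (1) and (2) fail as well.

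Suppose (3) holds. By Theorems~\ref{ThSimple} and~\ref{ThSemisimple}, $L/R_H$ is semisimple. Hence $R=R_H$, which proves (1).

To prove (2), let $M\subseteq\End_F(L)$ be the unital subalgebra generated by $\ad R$ and let $J$ be its ideal generated by $\ad[R,R]$. Both are subcomodules. By Lie's theorem, $J$ is nilpotent. The comodule algebra $C=M/J$ is commutative. Since $N=\{x\in R\mid\ad x\text{ is nilpotent}\}$, the ideal $N$ is the preimage of the nilradical of $C$ under the colinear map $R\to C$.

For each algebra homomorphism $\chi\colon C\to F$, the map $\widehat\chi\colon C\to H$ is an algebra homomorphism onto a finite dimensional commutative right coideal subalgebra. By (3), it kills all nilpotent elements. Also $\ker\widehat\chi\subseteq\ker\chi$. So the nilradical of $C$ equals $\bigcap_\chi\ker\widehat\chi$ and is a subcomodule.
\end{proof}

Lemma~\ref{LemCoideal} and extension of scalars give

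\begin{corollary}
The radicals $R$ and $N$ of a finite dimensional $H$-comodule Lie algebra are $H$-coinvariant if $H$ is cosemisimple. The same is true if $F$ is algebraically closed and $H$ has no nonzero nilpotent elements.
\end{corollary}

\begin{remark}
The second statement applies to every Hopf algebra that is a domain, for instance to $\mathcal O(SL_q(2))$ for all $q\in\mathbb C^\times$, including roots of unity.
\end{remark}

For the Levi theorem we need to control the Killing form as well.

\begin{lemma}\label{LemKilling}
Let $L$ be a finite dimensional $H$-comodule Lie algebra. Assume one of the following:
\begin{enumerate}
\item[(a)] the comodule $L\otimes L$ is completely reducible;
\item[(b)] $S^2=\id_H$;
\item[(c)] $F$ is algebraically closed and $H$ has no nonzero nilpotent elements.
\end{enumerate}
Then $R$ is $H$-coinvariant and the Killing form of $L/R$ is colinear.
\end{lemma}
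\begin{proof}
We may assume that $F$ is algebraically closed. By Theorems~\ref{ThSimple} and~\ref{ThSemisimple}, $L/R_H=\bigoplus_j\g_j\otimes A_j$. The corresponding maps $\beta_j$ are onto, so each comodule $A_j$ is a subquotient of $L\otimes L$. By Lemma~\ref{LemCoideal}, in all three cases $A_j$ is semisimple and $\tr_{A_j}$ is colinear. Hence $R=R_H$, and the Killing form of $L/R$ is the orthogonal sum of the colinear forms $\tr_{A_j}\circ\,\beta_j$.
\end{proof}

\section{Levi decompositions for $H$-comodule Lie algebras}\label{SecLevi}

In~\cite{Gor13} a cochain is made colinear by averaging it with an integral, and this is where $\ad$-invariance is used. We use the Casimir homotopy of C.~Chevalley and S.~Eilenberg~\cite{CE} instead. It can be written without permuting any arguments, so it preserves colinearity.

For a Lie algebra $\mathfrak s$, an $\mathfrak s$-module $V$, and a linear map $\nu\colon\mathfrak s\to V$, put $(\partial\nu)(x,y)=x\nu(y)-y\nu(x)-\nu([x,y])$. A \textit{$2$-cocycle} is an alternating bilinear map $\omega\colon\mathfrak s\times\mathfrak s\to V$ such that the sum of $x\,\omega(y,z)+\omega(x,[y,z])$ over the cyclic permutations of $x,y,z$ is zero.

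Let $\mathfrak s$ be semisimple and $\dim V<\infty$. Choose bases $(e_i)$, $(e^i)$ dual with respect to the Killing form. The Casimir operator $C=\sum_i e_ie^i$ is zero on the invariants $V^{\mathfrak s}$ and invertible on $\mathfrak sV$, and $V=V^{\mathfrak s}\oplus\mathfrak sV$. Hence there is a polynomial $q$ such that $Cq(C)$ is the projection onto $\mathfrak sV$ along $V^{\mathfrak s}$.

\begin{lemma}\label{LemHomotopy}
In this notation, let $\omega$ be a $2$-cocycle and put
$$\eta(x)=\sum_i e_i\,\omega(e^i,x),\qquad\zeta(x)=\sum_i\omega([x,e_i],e^i).$$
Then $\omega=\partial\nu$ for $\nu=q(C)\eta-(\id-Cq(C))\zeta$.
\end{lemma}
\begin{proof}
Using $\sum_i[x,e_i]\otimes e^i=\sum_i e_i\otimes[e^i,x]$, we get
\begin{multline*}
(\partial\eta)(x,y)=\sum_i e_i\Bigl(x\,\omega(e^i,y)-y\,\omega(e^i,x)\\
+\omega([e^i,x],y)-\omega([e^i,y],x)-\omega(e^i,[x,y])\Bigr).
\end{multline*}
By the cocycle identity, the expression in the large parentheses is $e^i\omega(x,y)$. Thus $\partial\eta=C\omega$ and $\partial(q(C)\eta)=Cq(C)\omega$.

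The cocycle $\omega_0=(\id-Cq(C))\omega$ takes values in $V^{\mathfrak s}$. By the second Whitehead lemma, $\omega_0=\partial\mu$ for some $\mu\colon\mathfrak s\to V^{\mathfrak s}$, i.e.\ $\omega_0(x,y)=-\mu([x,y])$. Since $\sum_i[[x,e_i],e^i]=x$, we have $(\id-Cq(C))\zeta=-\mu$. Therefore $\partial\nu=Cq(C)\omega+\omega_0=\omega$.
\end{proof}

\begin{theorem}\label{ThLinear}
Let $L$ be a finite dimensional $H$-comodule Lie algebra over a field of characteristic $0$, where $H$ is any Hopf algebra. Suppose that $R$ is $H$-coinvariant and the Killing form of $L/R$ is colinear. Then $L$ has an $H$-coinvariant Levi subalgebra if and only if $R$ is a direct summand of the comodule $L$.
\end{theorem}
\begin{proof}
The necessity is clear. Conversely, suppose that $L\to\mathfrak s:=L/R$ has a colinear section $r$. Put $R_0=R$ and $R_{k+1}=[R_k,R_k]$. These are coinvariant ideals of $L$. The map
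$$\omega(x,y)=[r(x),r(y)]-r([x,y])$$
is colinear and takes values in $R_0$. We show that if $\omega$ takes values in $R_k$, then $r$ can be replaced by a colinear section for which it takes values in $R_{k+1}$. After finitely many steps $r$ becomes a homomorphism, and $r(\mathfrak s)$ is the required subalgebra.

Since $R_k$ acts trivially on $V=R_k/R_{k+1}$, the operators $\ad r(x)$ make $V$ an $\mathfrak s$-module. By the Jacobi identity, $\omega$ is a $2$-cocycle modulo $R_{k+1}$. Take $(e_i)$, $(e^i)$, and $q$ as above. By Lemma~\ref{LemBasic}(3), $\sum_i e_i\otimes e^i$ is coinvariant. Define $\tilde C\colon R_k\to R_k$ and $\tilde\eta,\tilde\zeta\colon\mathfrak s\to R_k$ by
\begin{gather*}
\tilde C(v)=\sum_i[r(e_i),[r(e^i),v]],\\
\tilde\eta(x)=\sum_i[r(e_i),\omega(e^i,x)],\qquad
\tilde\zeta(x)=\sum_i\omega([x,e_i],e^i).
\end{gather*}
Each of these maps inserts $\sum_i e_i\otimes e^i$ to the left or to the right of its argument and then applies colinear maps to adjacent tensor factors. So all three are colinear, and so is
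$$\nu=q(\tilde C)\tilde\eta-(\id-\tilde Cq(\tilde C))\tilde\zeta\colon\mathfrak s\to R_k.$$
By Lemma~\ref{LemHomotopy}, $\omega\equiv\partial\nu$ modulo $R_{k+1}$. The section $r'=r-\nu$ is colinear, and
$$[r'(x),r'(y)]-r'([x,y])\equiv\omega(x,y)-(\partial\nu)(x,y)+[\nu(x),\nu(y)]\equiv0\pmod{R_{k+1}}.\qedhere$$
\end{proof}

Together with Lemma~\ref{LemKilling}, this gives the following corollary. For group algebras it contains the theorem of Mostow mentioned at the beginning (see Section~\ref{SecModule} for the passage from actions to coactions).

\begin{corollary}
Suppose that $S^2=\id_H$, or that $F$ is algebraically closed and $H$ has no nonzero nilpotent elements. Then $L$ has an $H$-coinvariant Levi subalgebra if and only if $R$ is a direct summand of the comodule $L$. In particular, such a subalgebra exists if $L$ is a completely reducible comodule.
\end{corollary}

\begin{theorem}\label{ThTensorSquare}
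Let $L$ be a finite dimensional $H$-comodule Lie algebra over a field of characteristic $0$, where $H$ is any Hopf algebra. If the comodule $L\otimes L$ is completely reducible, then $R$ is $H$-coinvariant and $L$ has an $H$-coinvariant Levi subalgebra.
\end{theorem}
\begin{proof}
By Lemma~\ref{LemKilling}, $R$ is coinvariant and the Killing form of $L/R$ is colinear. The composition $L\otimes L\to L\to L/R$ of the bracket and the projection is onto, so it has a colinear section. Following this section by the bracket, we get a colinear section of $L\to L/R$. Now Theorem~\ref{ThLinear} applies.
\end{proof}

We come to the main result.

\begin{theorem}\label{ThMain}
For a Hopf algebra $H$ over a field $F$ of characteristic $0$, the following conditions are equivalent:
\begin{enumerate}
\item $H$ is cosemisimple;
\item every finite dimensional $H$-comodule Lie algebra decomposes as $L=B\oplus R$, where both the Levi subalgebra $B$ and the solvable radical $R$ are $H$-subcomodules;
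\item every finite dimensional $H$-comodule Lie algebra has an $H$-coinvariant Levi subalgebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{ThTensorSquare} shows that (1) implies (2), and (2) trivially implies (3).

Suppose $H$ is not cosemisimple. Then some surjection $Y\to Z$ of finite dimensional comodules has no colinear section. Let $E\subseteq\Hom_F(Z,Y)$ be the preimage of $F\id_Z\subseteq\Hom_F(Z,Z)$. We obtain a colinear surjection $\tau\colon E\to F$ such that no coinvariant $e\in E$ satisfies $\tau(e)=1$.

Let $U$ be the two-dimensional irreducible $\sltwo$-module, and give $\sltwo$ and $U$ the trivial coaction. Then $\sltwo\ltimes(U\otimes E)$, with $U\otimes E$ an Abelian ideal, is an $H$-comodule Lie algebra. The map $\tau$ induces a colinear homomorphism
$$\varphi\colon\sltwo\ltimes(U\otimes E)\to\sltwo\ltimes U.$$
Fix a nonzero $w\in U$. The set $B_0=\{b+bw\mid b\in\sltwo\}$ is a subalgebra of $\sltwo\ltimes U$ isomorphic to $\sltwo$. Hence $L=\varphi^{-1}(B_0)$ is an $H$-comodule Lie algebra with radical $\ker\varphi$.

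If $B\subseteq L$ were a coinvariant Levi subalgebra, then $\varphi$ would restrict to a colinear isomorphism $B\to B_0$, and all elements of $B$ would be coinvariant. Choose $b\in\sltwo$ and $\lambda\in U^*$ with $\lambda(bw)=1$. The element of $B$ lying over $b+bw$ is $b+y$ for a coinvariant $y\in U\otimes E$. Then $e=(\lambda\otimes\id)y$ is coinvariant and $\tau(e)=1$, a contradiction. Thus (3) implies (1).
\end{proof}

The conjugacy part of the Levi~--- Mal'cev theorem needs no assumption on $H$.

\begin{theorem}\label{ThMalcev}
Let $L$ be a finite dimensional $H$-comodule Lie algebra over a field of characteristic $0$, where $H$ is any Hopf algebra. Suppose $L=B\oplus R$, where $B$ is a Levi subalgebra and $B$, $R$ are $H$-coinvariant. Then for every $H$-coinvariant semisimple subalgebra $B'$ there is a coinvariant element $z\in[L,R]$ such that the colinear automorphism $\exp(\ad z)$ maps $B'$ into $B$.
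\end{theorem}
\begin{proof}
Put $N_1=[L,R]$ and $N_{k+1}=[N_1,N_k]$. These are coinvariant ideals, and $N_k=0$ for large $k$. The projection $r\colon B'\to B$ along $R$ is a colinear homomorphism. Since $B'=[B',B']$, we have $r(b)-b\in N_1$ for all $b\in B'$. The subspace $M=[B',N_1]$ is a subcomodule. It is also a $B'$-module without trivial composition factors.

First we follow the classical argument to find $z\in M$ with $\exp(\ad z)b=r(b)$ for all $b\in B'$. Suppose $z\in M$ is such that $D(b)=r(b)-\exp(\ad z)b$ lies in $N_k$ for all $b$; for $k=1$ take $z=0$. Then $D$ is a $1$-cocycle modulo $N_{k+1}$. By the first Whitehead lemma, $D(b)\equiv[w,b]$ modulo $N_{k+1}$ for some $w\in N_k$. Dropping the $B'$-invariant component of $w$, we may take $w\in[B',N_k]\subseteq M$. Then $z+w$ has the same property with $k+1$ in place of $k$. After finitely many steps we reach the desired $z$.

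We claim that this $z$ is coinvariant. Equip $L\otimes H$ with the product $[x\otimes h,y\otimes h']=[x,y]\otimes hh'$, which is preserved by $\rho$. For $\xi\in N_1\otimes H$ let $E(\xi)$ be the exponential of the nilpotent operator $[\xi,\,\cdot\,]$. It commutes with the right action of $H$. For $b\in B'$ we have
$$E(\rho(z))\rho(b)=\rho(r(b))=r(b_{(0)})\otimes b_{(1)}=E(z\otimes1)\rho(b).$$
By Lemma~\ref{LemBasic}(1), $\rho(B')$ generates the right $H$-module $B'\otimes H$. Hence
\begin{equation}\label{EqExp}
E(\rho(z))(b\otimes1)=E(z\otimes1)(b\otimes1)\quad\text{for all }b\in B'.
\end{equation}
Let $\xi=\rho(z)-z\otimes1\in M\otimes H$. If $\xi\in N_k\otimes H$, then~\eqref{EqExp} gives $[\xi,b\otimes1]\in N_{k+1}\otimes H$ for all $b\in B'$. The image of $M\cap N_k$ in $N_k/N_{k+1}$ contains no nonzero $B'$-invariants, so $\xi\in N_{k+1}\otimes H$. By induction, $\xi=0$.
\end{proof}

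\section{Levi decompositions for $H$-module Lie algebras}\label{SecModule}

An \textit{$H$-module Lie algebra} is a Lie algebra with a left $H$-action such that $h[x,y]=[h_{(1)}x,h_{(2)}y]$. Finite dimensional left $H$-modules are the same as finite dimensional right comodules over the finite dual Hopf algebra $H^\circ$, with the same subobjects, morphisms, and tensor products~\cite[Chapter~9]{Montgomery}. So Theorems~\ref{ThTensorSquare} and~\ref{ThMain}, applied to $H^\circ$, yield the following extension of~\cite[Theorem~3]{Gor13}, where $H$ is finite dimensional and semisimple.

\begin{theorem}\label{ThModule}
Let $H$ be a Hopf algebra over a field of characteristic $0$.
\begin{enumerate}
\item If $L$ is a finite dimensional $H$-module Lie algebra and the $H$-module $L\otimes L$ is completely reducible, then $R$ is $H$-invariant and $L$ has an $H$-invariant Levi subalgebra.
\item All finite dimensional $H$-module Lie algebras have $H$-invariant Levi subalgebras if and only if all finite dimensional $H$-modules are completely reducible.
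\end{enumerate}
\end{theorem}

For example, the condition in (2) holds for the quantized enveloping algebra $U_q(\g)$ of a semisimple Lie algebra when $q$ is transcendental~\cite[Theorem~5.17]{Jantzen}.

Two examples mark the limits of Theorems~\ref{ThLinear} and~\ref{ThTensorSquare}. Let $H_4$ be Sweedler's Hopf algebra, generated by $g$ and $v$ with $g^2=1$, $v^2=0$, $vg=-gv$, $\Delta(g)=g\otimes g$, and $\Delta(v)=g\otimes v+v\otimes1$. The polynomial algebra $F[t]$ is an $H_4$-module algebra via
$$(gf)(t)=f(-t),\qquad(vf)(t)=\frac{f(t)-f(-t)}{2t}.$$
This action commutes with multiplication by $t^2$.

\begin{example}\label{ExSplit}
Let $L=\sltwo\otimes F[t]/\bigl((t^2-1)^2\bigr)$. Its radical $R=(t^2-1)L$ is $H_4$-invariant and has the invariant complement $\sltwo\otimes\langle1,t\rangle_F$. Nevertheless, $L$ has no $H_4$-invariant Levi subalgebra. Thus the hypothesis on the Killing form cannot be omitted from Theorem~\ref{ThLinear}.
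\end{example}
\begin{proof}
Suppose $B$ is such a subalgebra. Write $L=L_+\oplus L_-$ and $B=B_+\oplus B_-$ for the decompositions into eigenspaces of $g$. Since $B\cong L/R$, we have $B_+\cong\sltwo$ and $\dim B_-=3$. The map $v\colon L_-\to L_+$ is inverse to multiplication by $t$, so $B_-=tB_+$. Hence $t^2B_+=[B_-,B_-]\subseteq B_+$ and $(t^2-1)B_+\subseteq B\cap R=0$. This forces $B_+\subseteq R$, which is impossible.
\end{proof}

\begin{example}\label{ExIrreducible}
Let $L=\sltwo\otimes F[t]/(t^2)$; this $H_4$-module Lie algebra appears in~\cite[Section~2]{Gor13}. Let $U(L)$ act on $L$ by the adjoint action, and let $H$ be the free product of the Hopf algebras $H_4$ and $U(L)$. Then $L$ is an $H$-module Lie algebra that is irreducible as an $H$-module. In particular, neither $R$ nor any Levi subalgebra is $H$-invariant, so $L\otimes L$ cannot be replaced by $L$ in Theorem~\ref{ThTensorSquare}.
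\end{example}
\begin{proof}
An $H$-submodule is an ideal stable under $v$. The only nonzero proper ideal of $L$ is $R=\sltwo\otimes t$, and $vR=\sltwo\otimes1$.
\end{proof}

\begin{remark}
For an arbitrary $H$, we do not know whether a completely reducible $L$ whose radical is invariant always has an invariant Levi subalgebra.
\end{remark}

\section{The Weyl theorem and the decomposition of the solvable radical}\label{SecWeyl}

The two results below were proved in~\cite[Theorems~8 and~12]{Gor13} for Hopf algebras with an $\ad$-invariant integral, the second one assuming that $R$ and $N$ are coinvariant. As in~\cite{Gor13}, an \textit{$(H,L)$-module} is a comodule $V$ with a representation of $L$ such that $L\otimes V\to V$ is colinear. It is \textit{irreducible} if it is nonzero and has no nonzero proper $H$-coinvariant $L$-submodules.

\begin{theorem}\label{ThWeyl}
Let $H$ be a cosemisimple Hopf algebra over a field of characteristic $0$ and let $L$ be an $H$-comodule Lie algebra. Suppose a finite dimensional $(H,L)$-module $V$ is completely reducible as an $L$-module, which is always the case if $L$ is finite dimensional and semisimple. Then $V$ is a direct sum of irreducible $(H,L)$-modules.
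\end{theorem}
\begin{proof}
It suffices to find a colinear $L$-linear projection onto a given coinvariant $L$-submodule $W\subseteq V$. The algebra $H^{\mathrm{op}}$ is a Hopf algebra with antipode $S^{-1}$ and has the same comodules as $H$. Written for $H^{\mathrm{op}}$, formula~\eqref{EqHom} gives a coaction on $\Hom_F(V,W)$, namely
$$\psi_{(0)}(v)\otimes\psi_{(1)}=\psi(v_{(0)})_{(0)}\otimes S^{-1}(v_{(1)})\psi(v_{(0)})_{(1)}.$$
Its coinvariant elements are again the colinear maps. If $\psi$ is $L$-linear and $x\in L$, then
\begin{multline*}
\psi_{(0)}(xv)\otimes\psi_{(1)}
=x_{(0)}\psi(v_{(0)})_{(0)}\otimes S^{-1}(v_{(1)})S^{-1}(x_{(2)})x_{(1)}\psi(v_{(0)})_{(1)}\\
=x\psi_{(0)}(v)\otimes\psi_{(1)}.
\end{multline*}
Thus $\Hom_L(V,W)$ is a subcomodule, and so is $\Hom_L(W,W)$. The restriction map $\Hom_L(V,W)\to\Hom_L(W,W)$ is colinear and onto, so it splits. Hence $\id_W$ has a coinvariant preimage, which is the required projection.
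\end{proof}

\begin{theorem}\label{ThBQN}
Let $L$ be a finite dimensional $H$-comodule Lie algebra, where $H$ is a cosemisimple Hopf algebra over a field of characteristic $0$. Then
$$L=B\oplus Q\oplus N\quad\text{(direct sum of $H$-subcomodules)},$$
where $B$ is a Levi subalgebra, $Q\oplus N=R$, and $[B,Q]=0$.
\end{theorem}
\begin{proof}
By the corollary of Theorem~\ref{ThRadicals}, $R$ and $N$ are coinvariant. Take $B$ from Theorem~\ref{ThMain}. By Lemma~\ref{LemBasic}(2), the centralizer $Z$ of $B$ in $R$ is a subcomodule. Since $R=Z\oplus[B,R]$ and $[B,R]\subseteq N$, we have $R=Z+N$. Any comodule complement $Q$ to $Z\cap N$ in $Z$ has the required properties.
\end{proof}

\end{document}
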